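\documentclass[11pt,leqno]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\D}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\uE}{\underline{E}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}

\numberwithin{equation}{section}

\title{A Short Proof of the Spatial Instability\\ of Zakharov's Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
M\'etivier proved that the boundary value problem for Zakharov's equations,
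which models the entry of a laser beam into a plasma, is ill-posed in Sobolev
spaces near every nonzero constant field. We give an elementary and
self-contained proof of his theorem. It uses one explicit plane wave and one
contraction, and needs no information on the fundamental solution of the
coupled linearized system. The solutions exist on a full rectangle, and their
boundary perturbations tend to zero in $C^\infty$.
\end{abstract}

\tableofcontents

\section{Introduction}

In the paraxial form of Zakharov's model \cite{Za}, the envelope $E$ of a laser
field and the real variation $n$ of the ion density satisfy, in dimensionless
variables and retarded time,
\begin{equation}
\label{zak}
\left\{\begin{aligned}
& i\D_z E+\Delta_x E=nE,\\
& (\D_t^2-\Delta_x)n=\Delta_x|E|^2 .
\end{aligned}\right.
\end{equation}
The beam travels along the $z$ axis, and the transverse variable $x$ lies in
the torus $\TT=(\RR/L\ZZ)^2$. The plasma fills the region $z\ge0$ and is
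initially at rest. The incoming field is prescribed:
\begin{equation}
\label{data}
n_{|t=0}=\D_t n_{|t=0}=0,\qquad E_{|z=0}=E_0 .
\end{equation}

For the Cauchy problem in the physical time, Linares, Ponce and Saut
\cite{LPS} proved local well-posedness in Sobolev spaces on the whole space;
see \cite{BL,HKKS} for later improvements. Colin and M\'etivier \cite{CM}
showed that this fails for periodic data. The Goursat problem \eqref{zak}
\eqref{data} was then studied by M\'etivier \cite{Me}. His main theorem
concerns the constant solutions $\underline U=(\uE,0)$ and the sets
\[
\Omega_k=\{(t,z)\in[0,T]\times[0,Z_k]\ ;\ zt\le\delta_k\},\qquad
\Gamma_k=\{(t,z)\in\Omega_k\ ;\ zt=\delta_k\}.
\]

\begin{theo}[{\cite[Theorem 1.2]{Me}}]
\label{main}
Let $s\in\RR$, $T>0$, $L>0$ and $\uE\neq0$. One can find positive sequences
$Z_k$, $\delta_k$ and solutions
$\underline U+(e_k,n_k)\in C^0(\Omega_k;H^s(\TT))$ of \eqref{zak}, with
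$n_k=\D_tn_k=0$ at $t=0$, such that
\begin{align}
\label{m1}
&\|e_k{}_{|z=0}\|_{H^s([0,T]\times\TT)}\to0,\\
\label{m2}
&Z_k\to0,\qquad\delta_k\to0,\qquad TZ_k>\delta_k,\\
\label{m3}
&\sup_{(t,z)\in\Gamma_k}\|n_k(t,z)\|_{L^2(\TT)}\to\infty .
\end{align}
\end{theo}

We deduce it from the following quantitative statement.

\begin{theo}
\label{quant}
Let $T>0$, $L>0$ and $\uE\ne0$. There are positive constants $c$, $k_0$ and
$(C_s)_{s\in\NN}$ with the following property. For all
$k\in\frac{2\pi}{L}\NN$ with $k\ge k_0$ and all $Z\in\,]0,T/100]$, there is a
classical solution $(E,n)$ of \eqref{zak} \eqref{data}, with smooth $E_0$, such
that for all $s\in\NN$ it belongs to $C^0([0,T]\times[0,Z];H^s(\TT))$ and
\begin{equation}
\label{q}
\|E_0-\uE\|_{H^s([0,T]\times\TT)}\le C_s\,k^s e^{-cZ\sqrt k},
\qquad
\|n(T,Z)\|_{L^2(\TT)}\ge c\sqrt k .
\end{equation}
\end{theo}

The only earlier proof of Theorem~\ref{main} known to us occupies
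Sections~2 to~4 of \cite{Me}. There, the fundamental solution of the linearized
system is written as a contour integral. Three kernels are bounded with the
sharp factor $\exp\sqrt{2k|\uE|^2zt}$, a matching lower bound is obtained by
the saddle point method, and the convolutions with these kernels are estimated
for every harmonic. Two observations make all these steps unnecessary.

\medbreak
\quad - \emph{A plane wave is a good enough approximate solution.} It does not
satisfy the initial conditions for $n$. But if it is normalized at $(T,Z)$ and
$Z$ is small compared to $T$, the defect is exponentially small and can be
treated as a source term.

\quad - \emph{The linear coupling can be inverted by a geometric series.} The
corrector is allowed to grow in $z$ almost twice as fast as the plane wave. In
the corresponding norm, it suffices to take absolute values in Duhamel's
formulas for the free wave and Schr\"odinger equations. The series converges
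because $|\sin|$ has mean value $2/\pi$ and $8<\pi^2$.

\medbreak
The other ingredients are borrowed. The scheme, in which a growing linear
solution is corrected in a space of analytic functions, is that of \cite{Me};
see also \cite{Me2}. The dispersion relation, the growth rate
$|\uE|\sqrt{k/2}$ and the use of two norms, with a simple and a doubled
exponential weight, are found in \cite{CM} for the Cauchy problem. Wiener
algebra norms with a radius of analyticity affine in time were used by Duchon
and Robert \cite{DR}. No result of these papers is invoked below.

The plane wave is written down in Section~2. Both theorems are proved in
Section~3, except for the estimates of the Duhamel integrals, which are given
in Section~4. Section~5 contains some complements.

\section{The linear instability}

We look for solutions which depend on a single transverse coordinate, denoted
by $x$ from now on. With $E=\uE(1+u)$, the system \eqref{zak} becomes
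\begin{equation}
\label{sys}
\left\{\begin{aligned}
& (i\D_z+\D_x^2)u=n+nu,\\
& (\D_t^2-\D_x^2)n=|\uE|^2\,\D_x^2\big(2\re u+|u|^2\big).
\end{aligned}\right.
\end{equation}
Throughout, $k\in\frac{2\pi}{L}\NN$, $0<Z\le T/100$ and $D=[0,T]\times[0,Z]$.
The words ``$k$ large'' refer to a threshold which depends only on $T$ and
$|\uE|$. Set
\begin{equation}
\label{par}
\gamma=|\uE|\sqrt{k/2},\qquad\beta=\frac{3\gamma}{\pi},\qquad\eps=10^{-4}.
\end{equation}
Using principal square roots, define
\[
\begin{aligned}
\lambda&=ik\,(1-2i\gamma/k)^{1/2}=ik+\gamma+O(1),\\
\mu&=-ik^2(1+2i\gamma/k^2)^{1/2}=-ik^2+\gamma+O(1/k).
\end{aligned}
\]
Then
\begin{equation}
\label{disp}
\lambda^2+k^2=2ik\gamma,\qquad\mu^2+k^4=-2ik^2\gamma .
\end{equation}
Since $\gamma/\beta=\pi/3>1.04$, we have for $k$ large
\begin{equation}
\label{rates}
\re\lambda\ge1.04\,\beta,\qquad\re\mu\ge\beta,\qquad
|\lambda|\le2k,\qquad|\mu|\le2k^2 .
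\end{equation}

\begin{lem}
\label{wave}
Let $\phi(t,z)=e^{\lambda(t-T)+\mu(z-Z)}$. The functions
\begin{equation}
\label{ua}
u^a=\eps\big(\im\phi+ik^{-2}\im(\mu\phi)\big)\cos kx,\qquad
n^a=2\eps\gamma\,(\re\phi)\cos kx
\end{equation}
solve the linearized equations
\begin{equation}
\label{lin}
(i\D_z+\D_x^2)u^a=n^a,\qquad
(\D_t^2-\D_x^2)n^a=|\uE|^2\,\D_x^2(2\re u^a).
\end{equation}
\end{lem}

\begin{proof}
Put $g=\im\phi$, so that $u^a=\eps(g+ik^{-2}\D_zg)\cos kx$. By \eqref{disp},
\begin{align*}
(i\D_z-k^2)(g+ik^{-2}\D_zg)&=-k^{-2}(\D_z^2+k^4)g
=\im(2i\gamma\phi)=2\gamma\re\phi,\\
(\D_t^2+k^2)(2\gamma\re\phi)&=\re(4ik\gamma^2\phi)=-2|\uE|^2k^2g .\qedhere
\end{align*}
\end{proof}

\section{The nonlinear instability}

\subsection{The equation for the corrector}

For $f=\sum_{p\in\ZZ}\hat f_p(t,z)e^{ipkx}$, define $\cS f$ and $\cW f$ by
\begin{align}
\label{S}
(\widehat{\cS f})_p(t,z)&=-i\int_0^z e^{-ip^2k^2y}\,\hat f_p(t,z-y)\,dy,\\
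\label{W}
(\widehat{\cW f})_p(t,z)&=-|\uE|^2pk\int_0^t\sin(pky)\,\hat f_p(t-y,z)\,dy .
\end{align}
These are Duhamel's formulas for the problems
\begin{align*}
(i\D_z+\D_x^2)\cS f&=f, & \cS f_{|z=0}&=0,\\
(\D_t^2-\D_x^2)\cW f&=|\uE|^2\D_x^2f, & \cW f_{|t=0}&=\D_t\cW f_{|t=0}=0 .
\end{align*}
Note that $\cW f$ is real when $f$ is real. We seek a solution of \eqref{sys}
in the form
\begin{equation}
\label{ansatz}
u=u^a+v,\qquad n=\cW\big(2\re u+|u|^2\big).
\end{equation}
Then $n$ is real, and it satisfies exactly both the second equation of
\eqref{sys} and the initial conditions in \eqref{data}. Moreover,
\begin{equation}
\label{diff}
n-n^a=r+\cW\big(2\re v+|u|^2\big),\qquad\text{where}\quad
r=2\cW\re u^a-n^a .
\end{equation}
By \eqref{lin}, the first equation of \eqref{sys} holds as soon as
$v=\cS(n-n^a+nu)$, that is
\begin{equation}
\label{fix}
v-Kv=\cS r+Q(u^a+v),
\end{equation}
with
\[
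Kv=2\,\cS\cW\re v,\qquad
Q(u)=\cS\big(\cW|u|^2+2u\,\cW\re u+u\,\cW|u|^2\big).
\]

\subsection{Construction of the corrector}

\begin{defi}
Let $\EE$ be the space of the functions $f=\sum\hat f_pe^{ipkx}$, with
$\hat f_p$ continuous on $D$, for which the norms
\begin{equation}
\label{norm}
\|f\|_m=\sum_{p\in\ZZ}2^{|p|}\sup_{(t,z)\in D}
e^{\beta|p|(T-t)+m\beta(Z-z)}\,|\hat f_p(t,z)|,\qquad m=1,2,
\end{equation}
are finite.
\end{defi}

For fixed $k$ the two norms are equivalent, and $\EE$ is complete. Directly
from the definition and from $|p+q|\le|p|+|q|$, we get
\begin{equation}
\label{alg}
\|\overline f\|_m=\|f\|_m,\qquad\|f\|_1\le\|f\|_2,\qquad
\|fg\|_2\le\|f\|_1\,\|g\|_1 .
\end{equation}
The factor $2^{|p|}$ ensures that $\EE\subset C^0(D;H^s(\TT))$ for all $s$.
For $f\in\EE$, it also allows us to differentiate termwise the series $\cS f$
once in $z$, the series $\cW f$ twice in $t$, and both any number of times in
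$x$. Hence a solution $v\in\EE$ of \eqref{fix} gives a classical solution of
\eqref{sys}.

\begin{lem}
\label{source}
For $k$ large, $\|u^a\|_1\le6\eps$ and $\|r\|_2\le\eps\gamma/100$.
\end{lem}

\begin{proof}
For a continuous function $g$ on $D$,
\[
\|g\cos kx\|_m=2\sup_D e^{\beta(T-t)+m\beta(Z-z)}|g| .
\]
The coefficient of $\cos kx$ in $u^a$ has modulus at most $3\eps|\phi|$, so the
first bound follows from \eqref{rates}.

By \eqref{lin}, $r=g\cos kx$, where $(\D_t^2+k^2)g=0$ and $g$ has the same
Cauchy data at $t=0$ as $-2\eps\gamma\re\phi$. Therefore
\[
|g(t,z)|\le2\eps\gamma\,(1+|\lambda|/k)\,|\phi(0,z)|
\le6\eps\gamma\,e^{-1.04\,\beta T}.
\]
Since $T+2Z\le1.02\,T$, this gives $\|r\|_2\le12\,\eps\gamma\,e^{-\beta T/50}$,
and $\beta$ tends to infinity with $k$.
\end{proof}

The next proposition is proved in Section~4.

\begin{prop}
\label{duh}
The operators $\cW$ and $\cS$ map $\EE$ into itself, and
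\begin{align}
\label{eW}
\|\cW f\|_m&\le\frac{4\gamma}{3}\,\|f\|_m\qquad(m=1,2),\\
\label{eS}
\|\cS f\|_2&\le\frac{3}{4\gamma}\,\|f\|_2,\\
\label{eR}
\|\re\cS f\|_2&\le\frac{1}{3\gamma}\,\|f\|_2\qquad\text{if $f$ is real.}
\end{align}
\end{prop}

\begin{cor}
\label{inv}
i) The $\RR$-linear operator $\Id-K$ is invertible on $(\EE,\|\cdot\|_2)$, and
its inverse has norm at most $19$.

ii) If $\|u\|_1\le7\eps$ and $\|u'\|_1\le7\eps$, then
$\|Q(u)-Q(u')\|_2\le49\eps\,\|u-u'\|_1$.
\end{cor}

\begin{proof}
Since $\cW\re v$ is real, the proposition gives
\[
\|Kv\|_2\le2\,\|\re v\|_2,\qquad\|\re Kv\|_2\le\frac89\,\|\re v\|_2 .
\]
Thus $K^j$ has norm at most $2(8/9)^{j-1}$ for $j\ge1$. The series
$\sum_{j\ge0}K^j$ converges, with norm at most $1+18$.

By \eqref{alg}, \eqref{eW} and \eqref{eS}, the three terms of $Q$ come from two
$\RR$-bilinear maps and one $\RR$-trilinear map from $(\EE,\|\cdot\|_1)$ to
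$(\EE,\|\cdot\|_2)$, with norms at most $1$, $2$ and $1$ respectively. On the
ball of radius $R=7\eps$, the Lipschitz constant of $Q$ is therefore at most
$2R+4R+3R^2\le7R$.
\end{proof}

\begin{prop}
\label{exist}
For $k$ large, the equation \eqref{fix} has a solution $v\in\EE$ with
$\|v\|_2\le\eps$.
\end{prop}

\begin{proof}
On the ball $\|v\|_2\le\eps$, consider the map
\[
\cF(v)=(\Id-K)^{-1}\big(\cS r+Q(u^a+v)\big).
\]
On this ball $\|u^a+v\|_1\le7\eps$, by Lemma~\ref{source}. By
Corollary~\ref{inv} and \eqref{alg}, $\cF$ is Lipschitz for $\|\cdot\|_2$, with
constant $19\cdot49\,\eps<1/10$. Since $Q(0)=0$, we also have
\begin{equation}
\label{ball}
\|\cF(v)\|_2\le19\cdot\frac{3}{4\gamma}\cdot\frac{\eps\gamma}{100}
+\frac{7\eps}{10}\le\frac{9\eps}{10}.
\end{equation}
So $\cF$ is a contraction of the ball into itself.
\end{proof}

\subsection{Proof of the theorems}

\begin{proof}[Proof of Theorem~$\ref{quant}$]
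Take $v$ from Proposition~\ref{exist}, define $(u,n)$ by \eqref{ansatz} and set
$E=\uE(1+u)$. This is a solution of \eqref{zak} \eqref{data} with the required
regularity.

Since $v$ is in the range of $\cS$, it vanishes at $z=0$, and
$E_0-\uE=\uE\,u^a_{|z=0}$. By \eqref{rates} and \eqref{ua},
\begin{equation}
\label{der}
|\D_{t,x}^\alpha(E_0-\uE)|\le3\eps|\uE|\,(2k)^{|\alpha|}\,e^{-\beta Z}
\qquad\text{on }[0,T]\times\TT
\end{equation}
for all $\alpha$. This gives the first estimate in \eqref{q}.

Next, by \eqref{diff}, Lemma~\ref{source} and \eqref{eW},
\[
\|n-n^a\|_2\le\frac{\eps\gamma}{100}+\frac{4\gamma}{3}\,(2\eps+49\eps^2)
\le3\eps\gamma .
\]
The function $n-n^a$ is real, so the indices $p=1$ and $p=-1$ contribute
equally to its norm. Hence $4\,|\hat n_1-\hat n^a_1|\le3\eps\gamma$ at $(T,Z)$.
At this point $\hat n^a_1=\eps\gamma$, and therefore
\[
\|n(T,Z)\|_{L^2(\TT)}\ge L\,|\hat n_1(T,Z)|\ge\frac{L\eps\gamma}{4}.
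\]
This is the second estimate in \eqref{q}.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{main}$]
Let $k$ tend to infinity in $\frac{2\pi}{L}\NN$, and let $(\uE+e_k,n_k)$ be the
solution given by Theorem~\ref{quant} for $Z=Z_k=k^{-1/4}$. Then \eqref{m1}
holds for every $s$. By continuity in $t$, there is $t_k\in\,]0,T[$ such that
$\|n_k(t_k,Z_k)\|_{L^2(\TT)}\ge\frac c2\sqrt k$. Choose $\delta_k=t_kZ_k$. Then
\eqref{m2} holds, and the solution is defined on a rectangle which contains
$\Omega_k$. Finally $(t_k,Z_k)\in\Gamma_k$, which proves \eqref{m3}.
\end{proof}

\section{Proof of the linear estimates}

\begin{lem}
\label{sine}
For $a>0$ and $\omega\in\RR$,
\[
\int_0^\infty|\sin\omega y|\,e^{-ay}\,dy\le\frac{2}{\pi a}.
\]
\end{lem}

\begin{proof}
The case $\omega=0$ is trivial, and the others reduce to $\omega=1$ by scaling.
Summing over the intervals $[j\pi,(j+1)\pi]$, we find that the integral equals
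\[
\frac{1+e^{-\pi a}}{1+a^2}\sum_{j\ge0}e^{-j\pi a}
=\frac{\coth(\pi a/2)}{1+a^2}
\le\frac{2}{\pi a}\cdot\frac{1+\pi^2a^2/12}{1+a^2}\le\frac{2}{\pi a}.
\]
We have used the inequality $y\cosh y\le(1+y^2/3)\sinh y$ for $y\ge0$, which
follows by comparing Taylor coefficients.
\end{proof}

\begin{proof}[Proof of Proposition~$\ref{duh}$]
Let $[g]_{p,m}=\sup_De^{\beta|p|(T-t)+m\beta(Z-z)}|g|$. It is enough to prove
the estimates for each of these quantities. Recall that $\pi\beta=3\gamma$ and
$|\uE|^2k=2\gamma^2$.

\medbreak
{\bf a)} The coefficient of index $0$ of $\cW f$ vanishes. For $p\ne0$,
\eqref{W} and Lemma~\ref{sine} give
\[
[(\widehat{\cW f})_p]_{p,m}
\le|\uE|^2|p|k\,[\hat f_p]_{p,m}\int_0^\infty|\sin pky|\,e^{-\beta|p|y}\,dy
\le\frac{2|\uE|^2k}{\pi\beta}\,[\hat f_p]_{p,m}.
\]
The constant is equal to $4\gamma/3$, which proves \eqref{eW}.

\medbreak
{\bf b)} By \eqref{S},
\[
[(\widehat{\cS f})_p]_{p,2}\le[\hat f_p]_{p,2}\int_0^\infty e^{-2\beta y}\,dy
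=\frac{\pi}{6\gamma}\,[\hat f_p]_{p,2}.
\]
Since $\pi/6\le3/4$, this proves \eqref{eS}.

\medbreak
{\bf c)} If $f$ is real, then $\overline{\hat f_{-p}}=\hat f_p$. The coefficient
of index $p$ of $\re\cS f$ is thus
\[
\frac12\Big((\widehat{\cS f})_p+\overline{(\widehat{\cS f})_{-p}}\Big)
=-\int_0^z\sin(p^2k^2y)\,\hat f_p(t,z-y)\,dy .
\]
We estimate it as in b), now using Lemma~\ref{sine} with $a=2\beta$. This gives
the constant $1/(\pi\beta)=1/(3\gamma)$ and proves \eqref{eR}.
\end{proof}

\section{Remarks and comments}

\subsection{Perturbations which vanish near $t=0$}

Theorem~\ref{main} does not require the boundary perturbation to vanish at
$t=0$, but the one used in \cite{Me} does. Ours can be made to vanish near
$t=0$. Fix a smooth function $\chi(t)$ with values in $[0,1]$, equal to $1$
near $0$ and to $0$ for $t\ge T/4$. The function
\[
w=-\chi(t)\,e^{-ik^2z}\,u^a(t,0,x)
\]
satisfies $(i\D_z+\D_x^2)w=0$, and by \eqref{rates}
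\[
\|w\|_2\le6\eps\,e^{-0.03\,\beta T+2\beta Z}\le6\eps\,e^{-\beta T/100}.
\]
Add $w$ to the right hand side of \eqref{fix}. For $k$ large,
$19\|w\|_2\le\eps/10$, so by \eqref{ball} Proposition~\ref{exist} still holds.
Now $E_0-\uE=\uE(1-\chi)u^a_{|z=0}$, and \eqref{q} follows as before.

\subsection{Gevrey data}

Take $Z_k=1/\ln k$ in the proof of Theorem~\ref{main}. For $h>0$ and
$\sigma>2$, \eqref{der} and the inequality $y^j/j!\le e^y$ give
\[
\sup_\alpha\frac{\|\D^\alpha_{t,x}e_k{}_{|z=0}\|_{L^\infty}}
{h^{|\alpha|}\,(|\alpha|!)^\sigma}
\le3\eps|\uE|\exp\Big(\sigma(2k/h)^{1/\sigma}-\frac{\beta}{\ln k}\Big)\to0 .
\]
Thus Theorem~\ref{main} remains true if the Sobolev norm in \eqref{m1} is
replaced by any Gevrey norm of index $\sigma>2$.

\subsection{The amplification rate}

The linear analysis of \cite{Me} has a second purpose. It identifies the factor
$\exp\sqrt{2k|\uE|^2zt}$, on which the physical discussion of that paper rests,
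and it places the growth at frequency $k$ on a hyperbola
$zt\approx k^{-1}(\ln k)^2$. This finer information is not part of
Theorem~\ref{main}, and the argument above does not recover it.

\begin{thebibliography}{HKKS}

\bibitem[BL]{BL} V.~Barros, F.~Linares,
\emph{A remark on the well-posedness of the degenerated Zakharov system},
arXiv:1312.2126.

\bibitem[CM]{CM} T.~Colin, G.~M\'etivier,
\emph{Instabilities in Zakharov equations for laser propagation in a plasma},
in Phase Space Analysis of Partial Differential Equations, Progr. Nonlinear
Differential Equations Appl. 69, Birkh\"auser, 2006, 63--81;
arXiv:math/0611461.

\bibitem[DR]{DR} J.~Duchon, R.~Robert,
\emph{Global vortex sheet solutions of Euler equations in the plane},
J. Differential Equations 73 (1988), 215--224.

\bibitem[HKKS]{HKKS} S.~Herr, I.~Kato, S.~Kinoshita, M.~Spitz,
\emph{Local well-posedness of a system describing laser-plasma interactions},
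arXiv:2105.00679.

\bibitem[LPS]{LPS} F.~Linares, G.~Ponce, J.-C.~Saut,
\emph{On a degenerate Zakharov system},
Bull. Braz. Math. Soc. 36 (2005), 1--23.

\bibitem[M1]{Me} G.~M\'etivier,
\emph{Space propagation of instabilities in Zakharov equations},
arXiv:math/0703500.

\bibitem[M2]{Me2} G.~M\'etivier,
\emph{Remarks on the well-posedness of the nonlinear Cauchy problem},
arXiv:math/0611441.

\bibitem[Za]{Za} V.~E.~Zakharov,
\emph{Collapse of Langmuir waves},
Sov. Phys. JETP 35 (1972), 908--914.

\end{thebibliography}

\end{document}
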